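\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title[Many solutions in convex domains]{Arbitrarily many solutions of a concave-convex problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that convexity of the domain puts no bound on the number of positive solutions of the subcritical concave-convex problem for the spectral fractional Laplacian. For every order $0<\alpha\le2$ and every dimension $N\ge8$ there are smooth uniformly convex domains with arbitrarily many solutions. This includes the classical Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

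A basic question about the equation $-\Delta u=f(u)$, with zero boundary data, is how the number of its positive solutions depends on $f$ and on the domain; see the survey~\cite{Lions}. We study this question for
\begin{equation}\label{P}
\left\{\begin{array}{rcl@{\qquad}l}
(-\Delta)^{\alpha/2}u&=&f_\lambda(u),\quad u>0&\mbox{in }\Omega,\\
u&=&0&\mbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $0<\alpha\le2$, $\lambda>0$, $\Omega\subset\R^N$ is bounded, and the operator is the spectral power of the Dirichlet Laplacian. The reaction is the concave-convex one,
\begin{equation}\label{cc}
f_\lambda(u)=\lambda u^q+u^p,\qquad 0<q<1<p .
\end{equation}
The same proof covers the convex reaction
\begin{equation}\label{cv}
f_\lambda(u)=\lambda(1+u)^p,\qquad p>1 .
\end{equation}

For \eqref{cc} with $p<\frac{N+\alpha}{N-\alpha}$ there is a threshold for $\lambda$, with at least two solutions below it and none above it. This is due to Ambrosetti, Brezis and Cerami~\cite{ABC} for $\alpha=2$, and to Br\"andle, Colorado and de Pablo~\cite{BCP} for $\alpha<2$. See~\cite{BCPS} for the critical exponent, and~\cite{CR} for \eqref{cv} with $\alpha=2$.

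These results leave open whether two is the exact number. For the Laplacian in a ball it is. This was proved in~\cite{JL} for \eqref{cv}, and by Tang~\cite{Tang} for \eqref{cc}, after partial results in~\cite{APY,OS}. The familiar sources of further solutions are supercritical growth~\cite{JL} and nonconvex geometry, such as the dumbbells of Dancer~\cite{Dancer}. For the subcritical pure power in a convex domain uniqueness is conjectured, and it has just been proved in the plane~\cite{CLPZZ}. It is thus natural to expect exactly two solutions of \eqref{P} when $\Omega$ is convex and $p$ is subcritical. We know of no earlier example with three, for any $\alpha$.

Our main result shows that there is no bound at all. From now on $f_\lambda$ is either \eqref{cc} or \eqref{cv}.

\begin{thm}\label{thm:main}
Let $N\ge8$, $0<\alpha\le2$ and $1<p\le\frac{N+\alpha}{N-\alpha}$. For every $n\in\mathbb N$ there are a bounded convex domain $\Omega\subset\R^N$, with analytic boundary of positive curvature, and an open interval of values of $\lambda$, for which Problem~\eqref{P} has at least $n$ solutions.
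\end{thm}

The domains are flat. Write the points of $\R^N$ as $(x,y)\in\R^7\times\R^d$, with $d=N-7$. Fix a smooth bounded convex domain $\omega\subset\R^d$ containing the origin, and put $C_R=B_R\times\omega$, where $B_R\subset\R^7$. We only need $p$ to be subcritical in the cross-section:
\begin{equation}\label{sub}
d(p-1)<\alpha(p+1).
\end{equation}
Let $\Lambda$ be the threshold of \eqref{P} in $\omega$, and let $u_*(y)$ be the minimal solution in $\omega$ for $\lambda=\Lambda$. We use the parameter $\mu$ defined by
\begin{equation}\label{mu}
\lambda=\Lambda(1+\nu),\qquad \nu=c_2\,\mu R^{-4}.
\end{equation}
The constant $c_2>0$, and the function $\varphi>0$ below, depend only on the problem in $\omega$.

\begin{thm}\label{thm:flat}
Assume \eqref{sub}. For every $n$ there is a compact interval $I\subset(0,\infty)$, with nonempty interior, such that the following holds. For every large $R$ there is $\eps>0$ such that Problem~\eqref{P} has at least $n$ solutions whenever $\mu\in I$ and $\Omega$ is a convex domain, invariant under the orthogonal maps in $x$, with
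$$(1-\eps)C_R\subset\Omega\subset C_R .$$
\end{thm}

The mechanism is explained by the next result.

\begin{thm}\label{thm:limit}
Assume \eqref{sub}. Let $R_k\to\infty$ and $\mu_k\to\mu$. Let $u_k$ solve \eqref{P} in $C_{R_k}$ with parameter $\mu_k$, and suppose that $u_k\le(1+MR_k^{-2})u_*$ for some $M$. Then, along a subsequence,
$$u_k(R_k\xi,y)=u_*(y)+R_k^{-2}A(\xi)\varphi(y)+o(R_k^{-2}),$$
uniformly for $y\in\omega$ and $\xi$ in compact subsets of $B_1$, where
\begin{equation}\label{L}
-\Delta A=A^2+\mu\quad\mbox{in }B_1\subset\R^7,\qquad A(\xi)\to-\infty\quad\mbox{as }|\xi|\to1 .
\end{equation}
\end{thm}

The square in \eqref{L} comes from the turning point of the problem in $\omega$. It appears whatever $p$, $q$ and $\alpha$ are, and it is supercritical in $\R^7$. So the oscillations found by Joseph and Lundgren~\cite{JL} for supercritical equations reappear in a subcritical problem. The method does not decide the question in dimensions $N\le7$.

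Several tools are borrowed. We reduce \eqref{P} to a scalar equation in $x$ by Nummelin's splitting of a Markov kernel~\cite{Nummelin}. Convexity in the variable $\log u$ is used in the spirit of Kingman~\cite{Kingman}, and one estimate is a doubling argument as in~\cite{PQS}. For the multiplicity of solutions with infinite boundary values, see also~\cite{MRW}.

Section~\ref{s:bounded} deals with the problem in $\omega$. In Section~\ref{s:slab} we pass to the slab $\R^7\times\omega$ and derive the scalar equation. Section~\ref{s:ode} studies \eqref{L}, and Section~\ref{s:main} contains the proofs of Theorems~\ref{thm:main}--\ref{thm:limit}.

\section{The fractional Laplacian in a bounded domain}\label{s:bounded}

\subsection{Preliminaries}

Put $s=\alpha/2$. The inverse of $(-\Delta)^{s}$ in a bounded domain $D$ is
\begin{equation}\label{G}
G_Dg=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{t\Delta_D}g\,dt ,
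\end{equation}
where $\Delta_D$ is the Dirichlet Laplacian. Its kernel is symmetric and positive, and it increases with $D$. If $D$ is convex, $G_D$ is compact from $L^\infty(D)$ to $C_0(D)$.

A \emph{solution} is a positive function $u\in C_0(D)$ with $u=G_Df_\lambda(u)$. Such a function is an energy solution in the sense of~\cite{BCP}. A \emph{supersolution} is a bounded, continuous, positive function with $u\ge G_Df_\lambda(u)$.

In case \eqref{cv} we set $q=0$. In both cases $f_\lambda=\lambda f_1+f_2$, where the $f_i$ are nonnegative and nondecreasing, and $|u^jf_i^{(j)}(u)|\le Cf_i(u)$ for $j\le3$. Moreover $f_\lambda(u)\ge\lambda u^q$, and $f_\lambda(u)\le Cu^q$ for bounded $u$ and $\lambda$. The local exponent $p_\lambda(u)=uf_\lambda'(u)/f_\lambda(u)$ satisfies
$$p_\lambda'>0,\qquad p_\lambda(0+)=q,\qquad p_\lambda(\infty)=p .$$
Thus $\log f_\lambda$ is convex in $\log u$, and
\begin{equation}\label{logconv}
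f_\lambda(ue^v)\ge f_\lambda(u)\,e^{p_\lambda(u)v}\qquad(u>0,\ v\in\R).
\end{equation}

We need a version of the comparison principle of Brezis and Kamin~\cite{BK}.

\begin{lemma}\label{lem:sub}
Let $u$ be continuous and positive in $D$, with $u\ge\lambda G_D(u^q)$. Let $v\ge0$ be bounded, with $v\le\lambda G_D(v^q)$. Then $v\le u$.
\end{lemma}

\begin{proof}
We may assume $q>0$. Take a constant $C\ge v$ with $\lambda G_D(C^q)\le C$. Iterating $w\mapsto\lambda G_D(w^q)$ from $C$ and from $\min(u,C)$ gives decreasing sequences. Their limits are fixed points $\overline w\ge v$ and $\underline w\le\min(u,\overline w)$.

A small multiple of the first eigenfunction of a ball $B\Subset D$ is a subsolution lying below $\min(u,C)$. Hence $\underline w>0$. The symmetry of $G_D$ gives $\int\underline w^q\,\overline w=\int\overline w^q\,\underline w$, which forces $\underline w=\overline w$.
\end{proof}

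\subsection{The problem in the cross-section}

We write $G=G_\omega$. Let $(\lambda_1,\phi_1)$ be the first eigenpair of $-\Delta_\omega$, with $\max\phi_1=1$, and let $H_t$ be the heat kernel of $\omega$. By intrinsic ultracontractivity~\cite{DS}, for each $t_0>0$ there is $C$ such that
\begin{equation}\label{IU}
C^{-1}\le\frac{H_t(y,y')}{e^{-\lambda_1t}\phi_1(y)\phi_1(y')}\le C\qquad(t\ge t_0).
\end{equation}

\begin{lemma}\label{lem:fold}
The supremum $\Lambda$ of the values of $\lambda$ for which \eqref{P} has a supersolution in $\omega$ is positive and finite. For $\lambda=\Lambda$ there is a minimal solution $u_*\ge c\phi_1$, and
\begin{equation}\label{stab}
\int_\omega g\,Gg\le\int_\omega\frac{g^2}{f_\Lambda'(u_*)}\qquad\mbox{for all }g\in L^\infty(\omega).
\end{equation}
\end{lemma}

\begin{proof}
A small constant is a supersolution if $\lambda$ is small. Testing with $\phi_1$ shows that $\Lambda<\infty$, since $\inf_uf_\lambda(u)/u\to\infty$ as $\lambda\to\infty$. By Lemma~\ref{lem:sub}, a small multiple of $\phi_1$ lies below every supersolution. Monotone iteration from it gives, for $\lambda<\Lambda$, a solution $u_\lambda$ lying below every supersolution. These solutions increase strictly with $\lambda$.

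Let $\lambda<\lambda'<\Lambda$, $u=u_\lambda$ and $v=\log(u_{\lambda'}/u)>0$. The operator $g\mapsto u^{-1}G(f_\lambda(u)g)$ is positive and fixes the constants. So \eqref{logconv} and Jensen's inequality give $uv\ge GW$, where $W=f_\lambda'(u)uv$. Schur's test now yields
\begin{equation}\label{schur}
\int g\,Gg\le\int g^2\,\frac{GW}{W}\le\int\frac{g^2}{f_\lambda'(u)} .
\end{equation}

Take $g=f_\lambda(u)$ and $\lambda\ge\Lambda/2$. The result is $\int uf_\lambda(u)\le\int uf_\lambda(u)/p_\lambda(u)$. The last integrand is bounded where $u$ is bounded, and $p_\lambda(u)\ge(p+1)/2$ where $u$ is large. Hence $\int u^{p+1}\le C$.

By \eqref{sub} we can choose $r$ with $\max\{\frac d\alpha,\frac{p+1}p\}<r<\frac{p+1}{p-1}$. Since $G$ maps $L^r$ into $L^\infty$,
$$\|u\|_\infty\le C\|f_\lambda(u)\|_r\le C\big(1+\|u\|_\infty^{\,p-(p+1)/r}\big).$$
The exponent is less than one, so the $u_\lambda$ are uniformly bounded. Their limit $u_*$ as $\lambda\uparrow\Lambda$ is the minimal solution, and \eqref{stab} follows from \eqref{schur}.
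\end{proof}

We shall write functions in the form $u=u_*(1+z)$. Define
$$Kg=\frac{G(f_\Lambda(u_*)g)}{u_*},\qquad F_\nu(z)=\frac{f_{\Lambda(1+\nu)}\big(u_*(1+z)\big)}{f_\Lambda(u_*)}-1 .$$
Then $K1=1$, the function $F_\nu$ is increasing in $z$, and the equation in $\omega$ reads $z=KF_\nu(z)$. Uniformly in $y$, for $|z|\le1$ and $|\nu|\le1/2$,
\begin{equation}\label{taylor}
F_\nu(z)=\kappa z+\kappa_2z^2+\nu\kappa_0+O(|z|^3+|\nu z|).
\end{equation}
The coefficients are bounded functions of $y$:
\begin{equation}\label{coef}
\kappa=p_\Lambda(u_*)>0,\qquad 2\kappa_2=\kappa^2-\kappa+u_*p_\Lambda'(u_*),\qquad \kappa_0=\frac{\Lambda f_1(u_*)}{f_\Lambda(u_*)}>0 .
\end{equation}
Also $\partial_zF_\nu\le\kappa+C(|z|+|\nu|)$ for $|z|\le1/2$.

Fix $\theta\in(q,1)$. The set $\omega'=\{\kappa\ge\theta\}$ is compact in $\omega$. Let $Tg=K(\kappa g)$, acting on the space $C_b(\omega)$ of bounded continuous functions. We use the Krein--Rutman theorem in Nussbaum's form~\cite{Nussbaum}: if the spectral radius of a positive operator on $C_b(\omega)$ exceeds its essential spectral radius, then it is an eigenvalue with a nonnegative eigenfunction.

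\begin{lemma}\label{lem:T}
{\rm(i)} The map $g\mapsto K(1_{\omega'}g)$ is compact from $L^\infty(\omega)$ to $C_b(\omega)$. It turns bounded pointwise convergence into uniform convergence.

{\rm(ii)} The essential spectral radius of $T$ is at most $\theta$. There is a positive $\chi\in C_b(\omega)$ with $T\chi=\chi$.
\end{lemma}

\begin{proof}
(i) Split the integral \eqref{G} at $t=\tau$. Since $1_{\omega'}\le C\phi_1$ and $u_*\ge c\phi_1$, the part $t<\tau$ has norm $O(\tau^s)$. The part $t>\tau$ is a compact operator on $L^2$ followed by $u_*^{-1}e^{\tau\Delta_\omega/2}$, which is bounded from $L^2$ to $C_b$ by \eqref{IU}.

(ii) The first claim follows from (i) on writing $\kappa=\min(\kappa,\theta)+(\kappa-\theta)_+$. Let $r$ be the spectral radius of $T$.

Suppose that $r<1$. Then $g=\sum_jT^j1$ satisfies $Tg=g-1$. By \eqref{taylor}, $KF_\nu(\eps g)\le\eps g-\eps+C(\eps^2+\nu)\le\eps g$ for suitable small $\eps,\nu>0$. This gives a supersolution for some $\lambda>\Lambda$, which is impossible.

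Hence $r\ge1$, and $T\chi=r\chi$ for some nontrivial $\chi\ge0$, which is then positive. The function $g=\kappa f_\Lambda(u_*)\chi$ satisfies $Gg=rg/f_\Lambda'(u_*)$. So \eqref{stab} gives $r\le1$.
\end{proof}

\section{The fractional Laplacian in a slab}\label{s:slab}

\subsection{The linear problem}

Let $\Sigma=\R^7\times\omega$, and let $e^{t\Delta}$ be the heat semigroup of $\R^7$. We denote by $\cP$ the class of operators on bounded Borel functions on $\Sigma$ of the form
$$Pg(x,y)=\int\big(e^{t\Delta}g(\cdot,y')\big)(x)\,P(y;dt,dy').$$
Here the $P(y;\cdot)$ are nonnegative measures on $[0,\infty)\times\omega$, and we require
$$\|P\|_\eps:=\sup_y\int e^{\eps t}P(y;dt,dy')<\infty\qquad\mbox{for some }\eps>0 .$$

The class $\cP$ contains multiplication by bounded nonnegative functions of $y$. It is closed under composition, and $\|\cdot\|_\eps$ is submultiplicative. The kernel of $P\in\cP$ has an exponential moment in $x-x'$, uniformly in $y$. Therefore
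\begin{equation}\label{local}
|Pg(x,y)|\le C\sup_{B_r(x)\times\omega}|g|+Ce^{-cr}\sup_\Sigma|g|\qquad(r>0).
\end{equation}
For the same reason $P\eta\le C\eta$ if $\eta=\eta(x)>0$ and $\|\nabla\log\eta\|_\infty$ is small.

We extend $K$ to $\Sigma$ by $Kg=u_*^{-1}G_\Sigma(f_\Lambda(u_*)g)$, with $G_\Sigma$ given by \eqref{G}. Thus
$$K(y;dt,dy')=\frac{t^{s-1}H_t(y,y')f_\Lambda(u_*(y'))}{\Gamma(s)\,u_*(y)}\,dt\,dy'$$
is a probability measure, and $K\in\cP$ by \eqref{IU}. Define
$$Sg(x)=\frac1{\int_\omega\phi_1f_\Lambda(u_*)}\int_1^2\!\!\int_\omega\big(e^{t\Delta}g(\cdot,y')\big)(x)\,\phi_1(y')f_\Lambda(u_*(y'))\,dy'dt .$$
Let $b=c_0\phi_1/u_*$. If $c_0>0$ is small, the lower bound in \eqref{IU} gives the splitting
$$K=K_0+bS,\qquad K_0\in\cP .$$
Put $T_0g=K_0(\kappa g)$, and normalize $\chi$ by $S(\kappa\chi)=1$.

\begin{lemma}\label{lem:U}
The spectral radius of $T_0$ is less than one. The operator $U=\sum_{j\ge0}T_0^j$ belongs to $\cP$, and $Ub=\chi$.
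\end{lemma}

\begin{proof}
The norm of $T_0^j$ is $\|T_0^j1\|_\infty$, so it suffices to consider functions of $y$. On these, $T_0$ is a rank one perturbation of $T$. If its spectral radius $r$ were at least one, there would be a nontrivial $g\ge0$ with $T_0g=rg$.

By the symmetry of $G$, the measure $dm=\kappa\chi u_*f_\Lambda(u_*)\,dy$ is invariant under $T$. Hence
$$r\int g\,dm=\int g\,dm-S(\kappa g)\int b\,dm<\int g\,dm,$$
a contradiction. So $\|T_0^j\|_0<1$ for some $j$. Then $\|T_0^j\|_\eps<1$ for small $\eps$, and $U\in\cP$. Finally, $\chi=T\chi=T_0\chi+b$.
\end{proof}

For functions $a=a(x)$ and $g=g(x,y)$ we set
$$Ja=S\big(\kappa U(ba)\big),\qquad \Pi g=Sg+S(\kappa UK_0g).$$
Then $J=\int e^{t\Delta}j(dt)$, where $j$ is a probability measure on $[1,\infty)$ with an exponential moment. Let $\sigma=\int t\,j(dt)$. In the sense of distributions,
\begin{equation}\label{Jt}
a-Ja=-\Delta\widetilde Ja,\qquad \widetilde J=\int_0^\infty j\big((\tau,\infty)\big)e^{\tau\Delta}\,d\tau\in\cP,\qquad\widetilde J1=\sigma .
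\end{equation}

The next lemma expresses the nondegeneracy of the turning point. It holds although \eqref{cc} is not convex.

\begin{lemma}\label{lem:beta}
The constants $\beta=\Pi(\kappa_2\chi^2)$ and $\gamma=\Pi\kappa_0$ are positive.
\end{lemma}

\begin{proof}
Clearly $\gamma>0$. From the definitions, $\Pi g=Sg+\Pi(\kappa K_0g)$ and $\Pi(\kappa b)=S(\kappa Ub)=1$. Hence $\Pi g=\Pi(\kappa Kg)$ for $g=g(y)$. Jensen's inequality gives $K(\kappa^2\chi^2)\ge(K(\kappa\chi))^2=\chi^2$, so $\Pi(\kappa^2\chi^2)\ge\Pi(\kappa\chi^2)$. By \eqref{coef}, $2\beta\ge\Pi(u_*p_\Lambda'(u_*)\chi^2)>0$.
\end{proof}

We can now define the objects that appear in the Introduction:
$$c_1=\sigma/\beta,\qquad c_2=\sigma^2/(\beta\gamma),\qquad\varphi=c_1u_*\chi .$$

\subsection{The scalar realization}

Let $\Omega\subset C_R$ and let $0\le u\le2u_*$ in $\Omega$. We extend $u$ by zero to $\Sigma$, and associate with $u$ and $\lambda=\Lambda(1+\nu)$ the functions
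\begin{equation}\label{za}
z=u/u_*-1,\qquad a=SF_\nu(z).
\end{equation}
Note that $a$ depends only on $x$. Since $G_\Omega\le G_\Sigma$,
\begin{equation}\label{E}
\frac{G_\Omega f_\lambda(u)}{u_*}-1=KF_\nu(z)-E=K_0F_\nu(z)+ba-E,\qquad 0\le E\le C .
\end{equation}
Suppose that $\Omega=C_R$. The exit time estimate $1-e^{t\Delta_{B_R}}1(x)\le Ce^{-c(R-|x|)^2/t}$ and the exponential moment of $K$ give
\begin{equation}\label{Eexp}
E(x,y)\le Ce^{-c(R-|x|)}\qquad(|x|<R).
\end{equation}

If $u$ is a solution, the left-hand side of \eqref{E} is $z$. Writing $Q=F_\nu(z)-\kappa z$, we obtain
\begin{equation}\label{scalar}
z=U(ba)+U(K_0Q-E),\qquad a-Ja=\Pi Q-S(\kappa UE).
\end{equation}

All our upper bounds come from the following comparison lemma.

\begin{lemma}\label{lem:upper}
There are $\delta\in(0,\frac12)$ and $\eps_0,C_0>0$, with $C_0\eps_0<\delta$, that have the following property. Let $\eta:\R^7\to(0,\eps_0]$ satisfy $|\nabla\log\eta|\le\eps_0$. Let $|\bar a(x)|\le\eta(x)$ and $|\nu|\le\inf\eta$. Suppose that $-1\le z\le\delta$ in $\Sigma$, and that
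$$z\le K_0F_\nu(z)+b\bar a\qquad\mbox{wherever }z>-1/2 .$$
Then
$$z\le C_0\eta,\qquad SF_\nu(z)\le J\bar a+\gamma\nu+C_0\eta^2 .$$
\end{lemma}

\begin{proof}
For $|z|,|\nu|\le\delta$ we have $\partial_zF_\nu\le\kappa+C\delta$. Choose $\delta$ so small that $g\mapsto K_0((\kappa+C\delta)g)$ still has spectral radius less than one. Set
$$\bar z=U(b\bar a+\nu K_0\kappa_0+C_2\eta^2).$$
If $\eps_0$ is small and $C_2\eps_0\le1$, then $|\bar z|\le C_1\eta$, with $C_1$ independent of $C_2$ and $\eps_0$. By \eqref{taylor},
$$K_0F_\nu(\bar z)\le T_0\bar z+\nu K_0\kappa_0+C_3\eta^2,$$
where $C_3$ depends only on $C_1$. Take $C_2=C_3$, and then take $\eps_0\le\delta$ so small that $|\bar z|\le\delta$. This gives $\bar z\ge K_0F_\nu(\bar z)+b\bar a$.

Where $z>\bar z$, both functions lie in $[-\delta,\delta]$. Elsewhere $F_\nu(z)\le F_\nu(\bar z)$. Therefore
$$(z-\bar z)_+\le K_0\big((\kappa+C\delta)(z-\bar z)_+\big),$$
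and so $z\le\bar z$. Finally,
$$SF_\nu(z)\le SF_\nu(\bar z)\le S(\kappa\bar z)+\nu S\kappa_0+C\eta^2\le J\bar a+\gamma\nu+C_0\eta^2 .$$
Decreasing $\eps_0$ does not affect $C_0$.
\end{proof}

\section{The limit problem}\label{s:ode}

Let $Y_m$ be the solution of
$$Y''+\frac6rY'+Y^2+1=0,\qquad Y(0)=m,\quad Y'(0)=0,$$
on its maximal interval $[0,\rho(m))$. It is strictly decreasing.

\begin{lemma}\label{lem:ode1}
There is $\mu_*$ such that $-\Delta A=A^2+\mu$ has no solution in $B_1$ for $\mu>\mu_*$. Moreover $\rho(m)^4\le\mu_*$, and $Y_m(r)\to-\infty$ as $r\to\rho(m)$. If $A$ is a radial solution of \eqref{L} with $\max A=m\sqrt{\mu_+}$, then $\mu=\rho(m)^4$.
\end{lemma}

\begin{proof}
Fix a nontrivial $\zeta\in C_c^\infty(B_1)$. Since $|\Delta\zeta^4|\le C\zeta^2$,
$$\int(A^2+\mu)\zeta^4=-\int A\,\Delta\zeta^4\le\int A^2\zeta^4+C .$$
This bounds $\mu$. Applied to $r^2Y_m(r|\xi|)$ with $r<\rho(m)$, it gives $\rho(m)^4\le\mu_*$. A bounded solution of the ordinary differential equation could be continued, so $Y_m\to-\infty$.

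Now let $A$ be as in the last statement. If $\mu\le0$, then at a maximum point $A=0$ and $0\ge\Delta A=-\mu$. Hence $\mu=0$ and $A\equiv0$, which is impossible. Thus $\mu>0$, $A$ is decreasing, and $A(\xi)=\mu^{1/2}Y_m(\mu^{1/4}|\xi|)$. The boundary condition gives $\mu^{1/4}=\rho(m)$.
\end{proof}

\begin{lemma}\label{lem:ode2}
For every $n$ there are $0<m_1<\dots<m_{n+1}$ and a compact interval $I\subset(0,\mu_*)$, with nonempty interior, such that
\begin{equation}\label{alt}
(-1)^{i+1}\big(\rho(m_i)^4-\mu_0\big)>0\qquad\mbox{for all }\mu_0\in I,\quad 1\le i\le n+1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: comparing two radii.} Let $Y$ and $\widetilde Y$ be two of the functions $Y_m$, with radii $\rho$ and $\tilde\rho$. Suppose that, at some $r_1>0$,
$$Y+\widetilde Y=0,\qquad Y>\widetilde Y,\qquad Y'>\widetilde Y'.$$
We claim that $\rho>\tilde\rho$.

Increase $r_1$ slightly, so that $Y+\widetilde Y<0$ there. For $\tau<1$ close to $1$, the three strict inequalities persist when $\widetilde Y$ is replaced by $\widetilde Y_\tau(r)=\tau^2\widetilde Y(\tau r)$. The sum $Y+\widetilde Y_\tau$ stays negative for $r\ge r_1$. As long as $V=Y-\widetilde Y_\tau$ is nonnegative,
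$$(r^6V')'=-r^6(Y+\widetilde Y_\tau)V-r^6(1-\tau^4)\ge-r^6(1-\tau^4).$$
Since $\rho$ is finite, for $\tau$ close to $1$ we get $V'>0$ and $V>0$ as long as both functions exist. Hence $\rho\ge\tilde\rho/\tau>\tilde\rho$.

\emph{Step 2: an angle.} Fix $m_0>0$. For $0\le m\le m_0$, let $r(m)$ be the unique zero of $Y_m+Y_{m_0}$. It depends continuously on $m$. Let $Z_m$ solve
$$Z''+\frac6rZ'+(Y_m+Y_{m_0})Z=0,\qquad Z(0)=1,\quad Z'(0)=0,$$
so that $Y_{m_0}-Y_m=(m_0-m)Z_m$.

Consider the polar angle of $(Z_m,-Z_m')$, continued from the value $0$ at $r=0$. It increases strictly through each zero of $Z_m$. Let $\vartheta(m)$ be its value at $r(m)$, a continuous function of $m$. On $[0,r(0)]$ we have $Y_{m_0}\ge-Y_0\ge Y_0$, and the two functions never coincide there. So $Z_0>0$ on this interval, and $\vartheta(0)<\pi/2$.

\emph{Step 3: $\vartheta(m_0)\to\infty$ as $m_0\to\infty$.} The functions $m_0^{-1}Y_{m_0}(r/\sqrt{m_0})$ converge locally to the radial solution of $-\Delta W=W^2$ with $W(0)=1$. In the variable $t=\log r$, the function $v=r^2W$ satisfies
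$$\ddot v+\dot v-6v+v^2=0 .$$
The energy $\frac12\dot v^2-3v^2+\frac13v^3$ decreases from the value $0$ at $t=-\infty$. Hence $0<v<9$ for all $t$, and $v\to6$.

Thus $W>0$ and $2r^2W\to12$, which exceeds the Hardy constant $25/4$ of $\R^7$. By Sturm's comparison theorem, the regular solution of $Z''+\frac6rZ'+2WZ=0$ has infinitely many zeros. It is the local limit of $Z_{m_0}(r/\sqrt{m_0})$, and $\sqrt{m_0}\,r(m_0)\to\infty$ because $W>0$. This proves the claim.

\emph{Step 4.} Choose $m_0$ with $\vartheta(m_0)>(n+1)\pi$. Let $m_i$ be the first value of $m$ with $\vartheta(m)=i\pi-\pi/4$. At $r(m_i)$, both $Z_{m_i}$ and $Z_{m_i}'$ have the sign $(-1)^i$. By Step 1, $\rho(m_i)>\rho(m_0)$ for odd $i$, and $\rho(m_i)<\rho(m_0)$ for even $i$. Take for $I$ a small interval around $\rho(m_0)^4$.
\end{proof}

\begin{obs}
Step 3 is the only place where the number seven matters. In $\R^k$ the equation is $\ddot v+(k-6)\dot v-2(k-4)v+v^2=0$, and the argument works for $7\le k\le15$.
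\end{obs}

\section{The nonlinear nonlocal problem}\label{s:main}

\subsection{Proof of Theorem~\ref{thm:limit}}

In this subsection $u_k$ is as in the theorem, and $z_k,a_k$ are given by \eqref{za}. After enlarging $M$,
$$z_k\le MR_k^{-2},\qquad a_k\le MR_k^{-2},\qquad|\nu_k|\le MR_k^{-4}.$$
We drop the index $k$ when no confusion is possible. The proof consists of a compactness lemma, a lower bound and an upper bound.

\begin{lemma}\label{lem:compact}
Let $\ell_k\to\infty$, $B_{r\ell_k}(x_k)\subset B_{R_k}$ and $\ell_k^4\nu_k\to c_2\mu'$. Assume that $|z_k|\le C\ell_k^{-2}$ in $B_{r\ell_k}(x_k)\times\omega$. Then, along a subsequence,
$$\ell_k^2a_k(x_k+\ell_k\xi)\to c_1A(\xi),\qquad\ell_k^2z_k(x_k+\ell_k\xi,y)\to c_1A(\xi)\chi(y),$$
uniformly for $y\in\omega$ and $\xi$ in compact subsets of $B_r$. The limit solves $-\Delta A=A^2+\mu'$ in $B_r$.
\end{lemma}

\begin{proof}
The estimates below are uniform on $B_{r'\ell}(x_k)\times\omega$, for each $r'<r$. By \eqref{local} and \eqref{Eexp}, the term $E$ and the values taken outside a slightly larger ball contribute only exponentially small errors. We have $Q=O(\ell^{-4})$. So \eqref{za} and \eqref{scalar} give
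$$a=O(\ell^{-2}),\qquad a-Ja=O(\ell^{-4}),\qquad z=U(ba)+O(\ell^{-4}).$$

For a fixed integer $i$ it follows that $a=J^ia+O(\ell^{-4})$, with a constant depending on $i$. The operator $J^i$ is an average of heat semigroups at times $t\ge i$. Hence $\|\nabla J^ig\|_\infty\le Ci^{-1/2}\|g\|_\infty$, with $C$ independent of $i$. Apply this to the restriction of $a$ to a slightly larger ball. For bounded $x'$ we obtain
$$\ell^2|a(x+x')-a(x)|\le Ci^{-1/2}|x'|+o(1).$$
Since $i$ is arbitrary, the left-hand side tends to zero uniformly.

By \eqref{local}, we may therefore take $a$ and $a^2$ out of any operator in $\cP$, with errors $o(\ell^{-2})$ and $o(\ell^{-4})$. Using \eqref{taylor} and $Ub=\chi$, we get
$$z=a\chi+o(\ell^{-2}),\qquad\widetilde Ja=\sigma a+o(\ell^{-2}),\qquad\Pi Q=\beta a^2+\gamma\nu+o(\ell^{-4}).$$
Put $A_k(\xi)=(\sigma c_1)^{-1}\ell^2\widetilde Ja(x_k+\ell\xi)$. These functions are locally bounded. By \eqref{Jt}, \eqref{scalar} and the choice of $c_1,c_2$,
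$$-\Delta A_k=A_k^2+\mu'+o(1)$$
locally uniformly in $B_r$. Interior estimates for the Laplacian finish the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $C$ such that $|z_k(x,y)|\le C(R_k-|x|)^{-2}$ in $C_{R_k}$ for all large $k$.
\end{lemma}

\begin{proof}
\emph{Step 1: $1+z\ge c>0$ for $|x|\le R-1$.} Let $|x_0|\le R-1$ and $D=B_1(x_0)\times\omega$. Let $(\lambda_B,\zeta)$ be the first eigenpair of $B_1(x_0)$, with $\zeta(x_0)=1$. For $v=\eps\zeta u_*$ we have $v^q\ge c\eps^q\zeta f_\Lambda(u_*)$. Hence
$$G_D(v^q)\ge c\eps^q\zeta u_*\int e^{-\lambda_Bt}K(y;dt,dy')\ge c'\eps^q\zeta u_* .$$
So $v\le\lambda G_D(v^q)$ for a fixed small $\eps$, and Lemma~\ref{lem:sub} gives $u\ge v$.

\emph{Step 2: $z_k(x,\cdot)\to0$ uniformly as $k\to\infty$ and $R_k-|x|\to\infty$.} Let $g_0\in(0,c)$ be a constant, and define functions of $y$ by
$$g_{j+1}=1+KF_0(g_j-1)=K\Big(\frac{f_\Lambda(u_*g_j)}{f_\Lambda(u_*)}\Big).$$
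If $g_0$ is small, then $g_1\ge c'g_0^q\ge g_0$. So $g_j$ increases to a limit $g\le1$, and $u_*g$ is a solution in $\omega$ for $\lambda=\Lambda$. The minimality of $u_*$ gives $g=1$.

The convergence is uniform. Indeed, let $t_j=\inf g_j$. By \eqref{logconv}, $f_\Lambda(u_*g_j)\ge t_j^\theta f_\Lambda(u_*)$ outside $\omega'$. Lemma~\ref{lem:T}(i) then gives $t_{j+1}\ge t_j^\theta-o(1)$, whence $t_j\to1$.

Now use the identity $z=KF_\nu(z)-E$, together with \eqref{local}, \eqref{Eexp} and the monotonicity of $F_\nu$. Starting from Step 1, induction on $j$ shows the following. For all $j$ and $\eps>0$ we have $1+z_k\ge g_j-\eps$, provided that $k$ and $R_k-|x|$ are large. Since $z_k\le MR_k^{-2}$, the claim follows.

\emph{Step 3.} Put $d_k(x)=R_k-|x|$ and $N_k(x)=\sup_y|z_k(x,y)|$. Suppose that $\sup_{B_{R_k}}d_k^2N_k\to\infty$ along a subsequence. Choose $x_k$ where at least half of this supremum is attained, and let $\ell_k=N_k(x_k)^{-1/2}$. Then $d_k(x_k)/\ell_k\to\infty$, and $N_k\le8\ell_k^{-2}$ in the ball of radius $d_k(x_k)/2$ about $x_k$.

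Since $N_k\le1$, we have $d_k(x_k)\to\infty$, so Step 2 gives $\ell_k\to\infty$. Also $\ell_k/R_k\to0$. Lemma~\ref{lem:compact} now produces a bounded solution $A\le0$ of $-\Delta A=A^2$ in $\R^7$, with $A(0)\ne0$.

This is impossible. At the minimum points of $A+\eps|\xi|^2$ we have $A^2\le14\eps$, so $\inf A=0$.
\end{proof}

\begin{lemma}\label{lem:barrier}
There are $C,\eps_1,t_0>0$ such that, for large $k$,
$$a_k(x)\le CR_k^{-2}-\eps_1(R_k-|x|+t_0)^{-2}\qquad\mbox{in }B_{R_k}.$$
Moreover $a_k<0$ outside $B_{R_k}$.
\end{lemma}

\begin{proof}
If $x_1\ge R$, at least half of the mass of $S$ at $x$ lies where $z=-1$. As $SF_0(-1)<0$ and $F_\nu(z)\le CR^{-2}$ everywhere, we get $a\le-c_3<0$ in $\{x_1\ge R\}$.

Let $\eps_1,\vartheta\in(0,1)$ and $t_0$ be constants to be chosen, and put $B=M+1+\eps_1\vartheta^{-2}$. For $t_0\le t\le\vartheta R$ define
$$D=\max\{R-x_1+t,\ t/2\},\qquad\bar a_t=BR^{-2}-\eps_1D^{-2},\qquad\eta_t=BR^{-2}+\eps_1D^{-2}.$$
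If $t_0$, and then $R$, are large, these functions are admissible in Lemma~\ref{lem:upper}. Moreover $a\le\bar a_t-R^{-2}$ outside the strip
$$\mathcal S_t=\{x_1<R,\ D<\vartheta R\},$$
which is empty for $t=\vartheta R$.

Let $x\in\mathcal S_t$. For $|x'|\le D/2$,
$$\bar a_t(x+x')+\bar a_t(x-x')-2\bar a_t(x)\le-6\eps_1(x_1')^2D^{-4}.$$
The kernel of $J$ is even, has variance $2\sigma$ in each coordinate, and has exponential tails. Hence $J\bar a_t-\bar a_t\le-\sigma\eps_1D^{-4}$ in $\mathcal S_t$, if $t_0$ is large.

Suppose that $a\le\bar a_t$ in $\R^7$ for some $t$. By \eqref{E}, Lemma~\ref{lem:upper} applies. In $\mathcal S_t$ we have $R^{-1}<\vartheta D^{-1}$, and so
$$a-\bar a_t\le\Big(-\sigma\eps_1+\gamma M\vartheta^4+C_0\big((M+1)\vartheta^2+2\eps_1\big)^2\Big)D^{-4}\le-\frac{\sigma\eps_1}2R^{-4},$$
provided that $\eps_1$, and then $\vartheta$, are small.

Thus $a\le\bar a_t$ implies $\sup(a-\bar a_t)<0$. Since $\bar a_t$ is continuous in $t$ for the uniform norm, we can decrease $t$ from $\vartheta R$ to $t_0$. The same argument applies with any direction in place of $x_1$.
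\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:lower}, Lemma~\ref{lem:compact} applies with $x_k=0$, $\ell_k=R_k$ and any $r<1$. A diagonal argument gives the expansion and the equation in $B_1$. By Lemma~\ref{lem:barrier}, $c_1A(\xi)\le C-\eps_1(1-|\xi|)^{-2}$, which gives the boundary condition.
\end{proof}

Lemma~\ref{lem:barrier} also shows that $a_k<0$ outside $B_{rR_k}$, for some fixed $r<1$. Consequently, along the same subsequence,
\begin{equation}\label{sup}
\mbox{if }\ \sup a_k\ge0\ \mbox{ for all }k,\quad\mbox{then}\quad R_k^2\sup a_k\to c_1\max A .
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:flat}}

Fix $n$, and take $m_1,\dots,m_{n+1}$ and $I$ from Lemma~\ref{lem:ode2}. Fix $L>\mu_*$ with $\gamma c_2L>C_0$. For $m\in[m_1,m_{n+1}]$ and $|\mu|\le L$, put
$$\tau(m,\mu)=c_1m\sqrt{\mu_+}\,R^{-2}.$$
The values of $\lambda$ and $\nu$ are always given by \eqref{mu}. We call a set or a function \emph{symmetric} if it is invariant under the orthogonal maps in $x$.

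The idea is to prescribe the height $\sup a=\tau(m,\mu)$ and to treat $m$ and $\mu$ as unknowns.

\begin{lemma}\label{lem:fixed}
There is $M$ such that the following holds for all large $R$. Let $\Omega\subset C_R$ be a symmetric convex domain, let $\mu_0\in I$, and let $1\le i\le n$. Then there are $m\in[m_i,m_{i+1}]$, $\mu\in[-L,L]$ and a symmetric solution $u\le(1+MR^{-2})u_*$ of \eqref{P}, with parameter $\mu$, for which one of the following holds:
\begin{itemize}
\item[{\rm(A)}] $\mu=\mu_0$, $m_i<m<m_{i+1}$ and $\sup a=\tau(m,\mu)$;
\item[{\rm(B)}] $\mu=L$;
\item[{\rm(C)}] $m=m_j$ for some $j$, $\sup a=\tau(m,\mu)$ and $(-1)^{j+1}(\mu-\mu_0)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be a small positive multiple of the first eigenfunction of $\Omega$. It is bounded by a multiple of $e^{\Delta_\Sigma}1\le C\phi_1\le Cu_*$. So we can arrange that
$$\psi\le u_*/2,\qquad\psi\le G_\Omega f_\lambda(\psi)\quad\mbox{for }\lambda\ge\Lambda/2 .$$
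Let $\mathcal K$ be the set of symmetric $u\in C_0(\Omega)$ with $\psi\le u\le(1+\delta)u_*$, where $\delta$ is that of Lemma~\ref{lem:upper}.

Write $[w]_{w_1}^{w_2}=\min\{\max\{w,w_1\},w_2\}$. We map $[m_i,m_{i+1}]\times[-L,L]\times\mathcal K$ into itself by
\begin{align*}
m'&=\big[\,m+(-1)^{i+1}(\mu-\mu_0)\,\big]_{m_i}^{m_{i+1}},\\
\mu'&=\big[\,\mu+\tau-\sup a\,\big]_{-L}^{L},\\
u'&=\big[\,G_\Omega f_\lambda(u)-u_*b\,(a-\tau)_+\,\big]_{\psi}^{(1+\delta)u_*},
\end{align*}
where $\tau=\tau(m,\mu)$ and $a$ is given by \eqref{za}.

We have $u_*b=c_0\phi_1$. Also, $a+1$ is a fixed smoothing operator applied to $f_\lambda(u)$. So $a$ depends continuously on $(\mu,u)$ in the uniform norm, and it is uniformly Lipschitz in $x$. The map is therefore continuous and compact. By Schauder's theorem it has a fixed point $(m,\mu,u)$.

Where $z>-1/2$ we have $u>\psi$. At such points \eqref{E} gives
$$z\le K_0F_\nu(z)+ba-b(a-\tau)_+\le K_0F_\nu(z)+b\tau .$$
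Apply Lemma~\ref{lem:upper} with $\bar a=\tau$ and $\eta=\tau+R^{-2}$. We obtain
$$z\le C_0\eta\le MR^{-2}<\delta,\qquad a\le\tau+\gamma\nu+C_0\eta^2 .$$
In particular, the upper truncation of $u$ is inactive.

If $\mu=-L$, then $\tau=0$ and $a\le(C_0-\gamma c_2L)R^{-4}<0$. This gives $\mu'>\mu$, a contradiction. Hence either $\sup a=\tau$, or $\mu=L$ and $\sup a\le\tau$. In both cases $(a-\tau)_+=0$. Since $G_\Omega f_\lambda(u)\ge G_\Omega f_\lambda(\psi)\ge\psi$, the lower truncation is also inactive, and $u$ is a solution.

Finally, suppose that $\mu\neq L$. The equation $m'=m$ gives (A) if $m$ is an interior point, and (C) if it is an endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Call a solution in $\Omega$ \emph{exceptional} if it is symmetric, satisfies $|\mu|\le L$ and $u\le(1+MR^{-2})u_*$, and verifies either (B), or (C) for some $\mu_0\in I$.

We first show that there are no exceptional solutions in $C_R$ for large $R$. Otherwise Theorem~\ref{thm:limit} yields a radial solution $A$ of \eqref{L}, and we may assume that the same alternative holds along the whole sequence. In case (B) we have $\mu=L>\mu_*$, against Lemma~\ref{lem:ode1}. In case (C) we may assume that $j$ is fixed, and \eqref{sup} gives $\max A=m_j\sqrt{\mu_+}$. Lemma~\ref{lem:ode1} then gives $\mu=\rho(m_j)^4$. But the inequality in (C) passes to the limit for some $\mu_0\in I$, and this contradicts \eqref{alt}.

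Now fix such an $R$. We claim that, for small $\eps$, there are no exceptional solutions in any symmetric convex domain with $(1-\eps)C_R\subset\Omega\subset C_R$. Suppose that $u_k$ is exceptional in $\Omega_k$, with $\eps_k\to0$. By scaling,
$$G_{(1-\eps)C_R}1=(1-\eps)^\alpha\,(G_{C_R}1)\big(\cdot/(1-\eps)\big).$$
Together with domain monotonicity, this shows that $G_{C_R}-G_{\Omega_k}\to0$ in the operator norm of $L^\infty(C_R)$.

Since $G_{C_R}$ is compact, a subsequence of $(\mu_k,u_k)$ converges uniformly to some $(\mu,u)$ with $u=G_{C_R}f_\lambda(u)$. Lemma~\ref{lem:sub}, applied in a fixed ball, shows that $u\not\equiv0$. Hence $u>0$. The functions $a_k$ also converge uniformly, so $u$ is exceptional in $C_R$. This contradiction proves the claim.

For such a domain $\Omega$ and any $\mu_0\in I$, alternative (A) must hold for each $i=1,\dots,n$. We obtain $n$ solutions with the same parameter $\mu_0$. For the $i$-th one,
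$$\frac{R^2\sup a}{c_1\sqrt{\mu_0}}\in(m_i,m_{i+1}),$$
so they are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $p$ gives $\frac{p+1}{p-1}\ge\frac N\alpha>\frac d\alpha$, which is \eqref{sub}. Let $\omega$ be the unit ball of $\R^d$, and take $R$ and $\eps$ from Theorem~\ref{thm:flat}. For a large integer $j$, the domain
$$\Omega=\Big\{\frac{|x|^{2j}}{R^{2j}}+|y|^{2j}+\frac1j\Big(\frac{|x|^2}{R^2}+|y|^2\Big)<1\Big\}$$
lies between $(1-\eps)C_R$ and $C_R$. It is symmetric, and it is defined by a polynomial with positive definite Hessian. So its boundary is analytic and has positive curvature, and Theorem~\ref{thm:flat} applies.
\end{proof}

\begin{obs}
For the reaction \eqref{cc}, the change $u\mapsto t^{\alpha/(p-1)}u(t\,\cdot)$ replaces $\Omega$ by $\Omega/t$ and multiplies $\lambda$ by $t^{\alpha(p-q)/(p-1)}$. Thus in Theorem~\ref{thm:main} the value of $\lambda>0$ can be prescribed in advance.
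\end{obs}

\begin{thebibliography}{99}

\bibitem{APY} Adimurthi, F. Pacella, S. L. Yadava, \emph{On the number of positive solutions of some semilinear Dirichlet problems in a ball}, Differential Integral Equations 10 (1997), 1157--1170.

\bibitem{ABC} A. Ambrosetti, H. Brezis, G. Cerami, \emph{Combined effects of concave and convex nonlinearities in some elliptic problems}, J. Funct. Anal. 122 (1994), 519--543.

\bibitem{BCPS} B. Barrios, E. Colorado, A. de Pablo, U. S\'anchez, \emph{On some critical problems for the fractional Laplacian operator}, J. Differential Equations 252 (2012), 6133--6162.

\bibitem{BCP} C. Br\"andle, E. Colorado, A. de Pablo, \emph{A concave-convex elliptic problem involving the fractional Laplacian}, arXiv preprint (2010); journal version with U. S\'anchez, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013), 39--71.

\bibitem{BK} H. Brezis, S. Kamin, \emph{Sublinear elliptic equations in $\R^n$}, Manuscripta Math. 74 (1992), 87--106.

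\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692 (2026).

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. 58 (1975), 207--218.

\bibitem{Dancer} E. N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988), 120--156.

\bibitem{DS} E. B. Davies, B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{JL} D. D. Joseph, T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

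\bibitem{Kingman} J. F. C. Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. Oxford 12 (1961), 283--284.

\bibitem{Lions} P.-L. Lions, \emph{On the existence of positive solutions of semilinear elliptic equations}, SIAM Rev. 24 (1982), 441--467.

\bibitem{MRW} P. J. McKenna, W. Reichel, W. Walter, \emph{Symmetry and multiplicity for nonlinear elliptic differential equations with boundary blow-up}, Nonlinear Anal. 28 (1997), 1213--1225.

\bibitem{Nummelin} E. Nummelin, \emph{A splitting technique for Harris recurrent Markov chains}, Z. Wahrsch. Verw. Gebiete 43 (1978), 309--318.

\bibitem{Nussbaum} R. D. Nussbaum, \emph{Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem}, in Fixed Point Theory, Lecture Notes in Math. 886, Springer, 1981, 309--330.

\bibitem{OS} T. Ouyang, J. Shi, \emph{Exact multiplicity of positive solutions for a class of semilinear problem, II}, J. Differential Equations 158 (1999), 94--151.

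\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{Tang} M. Tang, \emph{Exact multiplicity for semilinear elliptic Dirichlet problems involving concave and convex nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 705--717.

\end{thebibliography}

\end{document}
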